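\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Nakayama's inequality in positive characteristic]{A short proof of Nakayama's inequality in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ejiri's positive characteristic version of
Nakayama's inequalities for the numerical Kodaira dimension.
The original proof passes through three positivity theorems for direct images.
We use instead a single morphism, from copies of a symmetric power of
the direct image to its Frobenius pullback.
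The argument also combines the two inequalities into a stronger one,
under a weaker nefness assumption.
\end{abstract}
\maketitle

\section{Introduction}
The inequalities studied here originate in the following conjecture of Iitaka.
Throughout, $X_{\overline\eta}$ is the geometric generic fiber of a morphism $f:X\to Y$.
\begin{conj}[\textup{\cite{Iit72}}] \label{conj:Iitaka}
In characteristic zero, every algebraic fiber space $f:X\to Y$ of
smooth projective varieties satisfies
$\kappa(X)\ge\kappa(X_{\overline\eta})+\kappa(Y)$.
\end{conj}
Proofs of the conjecture have been announced in the recent preprints \cite{Ope26,FX26}.
Much earlier, Nakayama obtained counterparts for the numerical dimension $\kappa_\sigma$:
\begin{thm}[\textup{\cite[V.4.1]{Nak04}, \cite[\S 3]{Fuj20}}] \label{thm:Nakayama}
For $f$ as in Conjecture~\ref{conj:Iitaka}, a $\mathbb Q$-divisor $D$ on $X$
with $D-K_{X/Y}$ nef, and a $\mathbb Q$-divisor $E$ on $Y$, one has
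\begin{equation} \tag{N} \label{ineq:N}
\begin{aligned}
\kappa_\sigma(D+f^*E) &\ge \kappa_\sigma\left(D|_{X_{\overline\eta}}\right)+\kappa(E), \\
\kappa_\sigma(D+f^*E) &\ge \kappa\left(D|_{X_{\overline\eta}}\right)+\kappa_\sigma(E).
\end{aligned}
\end{equation}
\end{thm}
In positive characteristic, both statements can fail when $X_{\overline\eta}$
is too singular (\cite{CEKZ21}, \cite[Example~4.5]{Eji22}).
We therefore work in the following situation.
\begin{setting} \label{setting}
The base field $k$ is $F$-finite of characteristic $p>0$.
The morphism $f:X\to Y$ is surjective, $X$ is a normal projective variety,
and $Y$ is a regular projective variety of dimension $n$
with a very ample divisor $H$.
We are given an effective $\mathbb Z_{(p)}$-Weil divisor $\Delta$ on $X$ such that
\begin{itemize}
\item $K_X+\Delta$ is $\mathbb Z_{(p)}$-Cartier, and
\item $\left(X_{\overline\eta},\Delta|_{X_{\overline\eta}}\right)$ is $F$-pure.
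\end{itemize}
\end{setting}
Both conditions hold if $X$ is regular, $X_{\overline\eta}$ is smooth and $\Delta=0$.
The main theorem of Ejiri's paper \cite{Eji22} reads as follows:
\begin{thm}[\textup{\cite[Theorems~1.3 and~4.1]{Eji22}}] \label{thm:Ejiri}
In Setting~\ref{setting}, assume that
$K_{X_{\overline\eta}}+\Delta|_{X_{\overline\eta}}$ is nef.
Then the inequalities \eqref{ineq:N} hold for all $\mathbb Q$-Cartier divisors
$D$ on $X$ and $E$ on $Y$ such that $D-(K_{X/Y}+\Delta)$ is nef.
In particular, they hold for $D=K_{X/Y}+\Delta$ and $E=K_Y$.
\end{thm}
Our purpose is to give a short proof of this theorem.
The proof gives a slightly stronger statement:
\begin{thm}[\textup{Theorem~\ref{thm:main}}] \label{thm:main_intro}
In Setting~\ref{setting}, let $D$ and $E$ be $\mathbb Q$-Cartier divisors on
$X$ and $Y$, respectively.
If $D-(K_{X/Y}+\Delta)$ and $D|_{X_{\overline\eta}}$ are nef, then
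$$
\kappa_\sigma(D+f^*E)\ge
\kappa_\sigma\left(D|_{X_{\overline\eta}}\right)+\kappa_\sigma(E).
$$
\end{thm}
As in \cite{Nak04} and \cite{Eji22}, the point is to show that, for a suitable
ample divisor $A$, the sheaf $\mathcal G=f_*\mathcal O_X(mD+A)$ becomes
generically globally generated after a twist that is \emph{independent of $m$}.
Ejiri reaches this in three stages.
He first proves a generation theorem of Popa--Schnell type, with a twist that
grows with $m$ \cite[Theorems~3.4 and~3.5]{Eji22}.
He then applies it to the Frobenius base changes of $f$ and deduces
weak positivity \cite[Theorems~3.7 and~3.9]{Eji22}.
This requires divisors on non-normal schemes, as well as a surjectivity statement
that is uniform under base change \cite[Proposition~3.6]{Eji22}.
Finally, he repeats the first argument with weak positivity as an input, and obtains
a generation theorem of Fujino type \cite[Theorems~3.10 and~3.11]{Eji22}.

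We prove the required generation directly.
The trace of one fixed relative Frobenius morphism, together with Serre vanishing,
produces a generically surjective morphism
\begin{equation} \tag{$*$} \label{eq:key}
S^a(\mathcal G)^{\oplus r}\longrightarrow (F_Y^e)^*\mathcal G
\qquad\text{with } 1\le a<p^e.
\end{equation}
For \emph{any} coherent sheaf $\mathcal G$ with such a morphism,
$\mathcal G\otimes\omega_Y((n+1)H)$ is generically globally generated
(Lemma~\ref{lem:criterion}).
The numbers $a$, $e$ and $r$ depend on $m$, but they do not appear in the conclusion.
Thus we need neither the Popa--Schnell type theorem, nor weak positivity,
nor any control of the singularities of the Frobenius base changes of $X$.
We do not reprove these intermediate results of \cite{Eji22},
which have their own interest.

The techniques have the following sources.
The relative Frobenius trace was applied to the positivity of direct images in
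\cite{Pat18,PSZ18,Eji17}.
We construct it as in \cite[\S 3]{Eji19}, and we control its iterates by
Fujita vanishing as in \cite[Corollary~2.23]{Pat14}.
The closest earlier argument is the proof of \cite[Theorem~1.1]{Eji17},
which derives weak positivity from this trace and the finite generation of
the canonical ring of the fiber.
The first half of the proof of Lemma~\ref{lem:criterion} is an explicit form of the
bootstrapping used there, an idea that goes back to Viehweg \cite{Vie83}
(see also \cite{PS14}).
The second half is Keeler's regularity argument \cite{Kee08},
which is also used in \cite{Eji22}.
The decomposition in Step~2 of the proof of Theorem~\ref{thm:generation} is adapted from
the proof of \cite[Theorem~3.4]{Eji22}, which uses the absolute Frobenius morphism.
What we add is the direct route through \eqref{eq:key}, and the observation that
polynomial growth on the fiber unifies the two inequalities.

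Section~\ref{section:defn} fixes the terminology and lists the standard facts we use.
We prove the generation theorem in Section~\ref{section:generation},
and Theorems~\ref{thm:Ejiri} and~\ref{thm:main_intro} in Section~\ref{section:main}.

\section{Definitions and standard facts} \label{section:defn}
A \textit{variety} is an integral separated scheme of finite type over a field.
We write $F_V^e$ for the $e$-th iterate of the absolute Frobenius morphism of $V$.
It is finite for the schemes considered here, because \textit{$F$-finiteness}
of $k$ means $[k:k^p]<\infty$.
A $\mathbb Q$-divisor is \textit{$\mathbb Z_{(p)}$-Weil}
(resp.\ \textit{$\mathbb Z_{(p)}$-Cartier}) if it becomes integral (resp.\ Cartier)
after multiplication by an integer prime to $p$.
We put $K_{X/Y}:=K_X-f^*K_Y$.
A coherent sheaf on a variety is \textit{generically globally generated}
if its global sections span its generic stalk.

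\begin{defn} \label{defn:kappa}
For a $\mathbb Q$-Cartier divisor $D$ on a normal projective variety $V$,
the \textit{numerical dimension} $\kappa_\sigma(D)$ is the largest integer
$\alpha\ge0$ such that
$$
\limsup_{m\to\infty}\frac{h^0(V,\lfloor mD\rfloor+B)}{m^\alpha}>0
$$
for some ample Cartier divisor $B$. It is $-\infty$ if there is no such integer.
\end{defn}
\begin{rem} \label{rem:kappa}
Fix $i\ge1$ with $iD$ Cartier, and an ample Cartier divisor $B_0$.
For any Cartier divisor $B$, the finitely many sheaves
$\mathcal O_V(\lfloor jD\rfloor+B)$ with $0\le j<i$ embed into
$\mathcal O_V(tB_0)$ for all $t\gg0$.
Hence $\kappa_\sigma(D)$ is unchanged if $m$ runs only over the multiples of $i$
and $B$ is allowed to be any Cartier divisor.
Moreover, it is computed by $B=tB_0$ for every $t\gg0$.
Taking $B=0$ shows that $\kappa(D)\le\kappa_\sigma(D)$.
This description involves only line bundles, so it makes sense on any reduced
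projective scheme. We use it for $X_{\overline\eta}$, which may be disconnected.
\end{rem}

Write $\overline\eta=\operatorname{Spec}\Omega$, where $\Omega$ is an algebraic closure
of $k(Y)$, and abbreviate $Z:=X_{\overline\eta}$.
This is a closed subscheme of $X\otimes_k\Omega$, so ample (resp.\ nef) divisors on $X$
restrict to ample (resp.\ nef) divisors on $Z$.
The projection $Z\to X$ is flat. For a Weil divisor $\Gamma$ on $X$,
the sheaf $\mathcal O_Z(\Gamma|_Z)$ is the pullback of $\mathcal O_X(\Gamma)$.
By flat base change, $(f_*\mathcal F)\otimes\Omega=H^0(Z,\mathcal F|_Z)$
for every coherent sheaf $\mathcal F$ on $X$.

\begin{defn} \label{defn:F-pure}
The pair $(Z,\Delta|_Z)$ is \textit{$F$-pure} if the natural map
$$
\mathcal O_Z\to (F_Z^e)_*\mathcal O_Z((p^e-1)\Delta|_Z)
$$
splits locally whenever $e\ge1$ and $(p^e-1)\Delta$ is integral.
In particular, $Z$ is then reduced.
\end{defn}

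Besides flat base change and Serre vanishing, we use the following facts.
In (A)--(C), $V$ is a projective scheme over a field and $\mathcal F$ is a
coherent sheaf on $V$.
\begin{enumerate}
\item[(A)] (Fujita vanishing; \cite{Fuj83}, \cite[Theorem~1.4.35]{Laz04}.)
If $B$ is an ample Cartier divisor, there is a $t\ge1$ such that
$H^u(V,\mathcal F(tB+N))=0$ for all $u>0$ and all nef Cartier divisors $N$.
\item[(B)] (Castelnuovo--Mumford; \cite[Theorem~1.8.5]{Laz04}.)
If $B$ is very ample and $H^u(V,\mathcal F(-uB))=0$ for all $u>0$,
then $\mathcal F$ is globally generated.
\item[(C)] (Snapper; \cite[Chapter~I, \S 1]{Kle66}.)
For a Cartier divisor $B$, the function $t\mapsto\chi(V,\mathcal F(tB))$ is a polynomial.
\item[(D)] (Kunz; \cite{Kun69}.)
The Frobenius morphism of a regular variety is flat.
\item[(E)] (Duality; \cite[Chapter~III, \S\S 6--8]{Har66}.)
For a finite morphism $g:S\to T$, define $g^!$ on coherent sheaves by
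$g_*g^!\mathcal F=\mathcal Hom(g_*\mathcal O_S,\mathcal F)$. Then
$$
\mathcal Hom(g_*\mathcal E,\mathcal F)\cong g_*\mathcal Hom(\mathcal E,g^!\mathcal F).
$$
The functor $g^!$ is compatible with composition, and
$g^!\mathcal L\cong g^!\mathcal O_T\otimes g^*\mathcal L$ for invertible $\mathcal L$.
If $g$ is flat, then $g^!\mathcal O_T$ commutes with every base change.
For a normal projective variety $V$ over $k$, one has
$(F_V^e)^!\mathcal O_V\cong\mathcal O_V((1-p^e)K_V)$,
and there is a non-zero trace map $(F_V^e)_*\omega_V\to\omega_V$.
\end{enumerate}

\section{Algebraic fiber spaces whose geometric generic fibers are $F$-pure}
\label{section:generation}
We work in Setting~\ref{setting} and put $K:=K_{X/Y}+\Delta$.
Fix $q=p^d$ with $d\ge1$ such that $(q-1)K$ is Cartier.
Then $(q-1)\Delta$ is integral.
Two lemmas precede the generation theorem.

\begin{lem} \label{lem:trace}
There is an ample Cartier divisor $A$ on $X$ such that the following hold
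for every Cartier divisor $M$ on $X$ with $(M-A)|_Z$ nef:
\begin{enumerate}
\item $\mathcal O_Z(M|_Z)$ is globally generated and has no higher cohomology;
\item there is a generically surjective morphism
$$
f_*\mathcal O_X(qM-(q-1)K)\to (F_Y^d)^*f_*\mathcal O_X(M).
$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $X'$ be the base change of $X$ by $F_Y^d$,
and let $\varphi$ be the relative Frobenius morphism:
$$
\xymatrix{
X \ar[r]_-{\varphi} \ar[dr]_-f \ar@/^15pt/[rr]^-{F_X^d}
& X' \ar[r]_-w \ar[d]^-{f'} & X \ar[d]^-f \\
& Y \ar[r]_-{F_Y^d} & Y.
}
$$
By (D) and (E), the sheaf $w^!\mathcal O_X\cong {f'}^*\omega_Y^{1-q}$ is invertible, and
$$
\mathcal O_X((1-q)K_X)\cong\varphi^!w^!\mathcal O_X
\cong\varphi^!\mathcal O_{X'}\otimes f^*\omega_Y^{1-q}.
$$
Thus $\varphi^!\mathcal O_{X'}\cong\mathcal O_X((1-q)K_{X/Y})$.
The $\mathcal O_{X'}$-dual of the natural map
$\mathcal O_{X'}\to\varphi_*\mathcal O_X((q-1)\Delta)$ is therefore a morphism
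$$
\tau:\varphi_*\mathcal O_X((1-q)K)\to\mathcal O_{X'}.
$$
We take $f'_*(\tau\otimes w^*\mathcal O_X(M))$ as the morphism in (2).
It has the stated source and target by the projection formula and flat base change.

Now pull back $\varphi$ along $\overline\eta\to Y$.
As $\Omega$ is perfect, the projection
$$
X'_{\overline\eta}=Z\times_{\overline\eta,\,F^d_{\overline\eta}}\overline\eta\to Z
$$
is an isomorphism of schemes.
It identifies $\varphi_{\overline\eta}$ with $F_Z^d$, and the pullback of
$w^*\mathcal O_X(M)$ with $\mathcal O_Z(M|_Z)$.
Duals of coherent sheaves commute with flat pullback, so $\tau_{\overline\eta}$ is
the dual of the locally split map of Definition~\ref{defn:F-pure} for $e=d$.
Hence $\tau_{\overline\eta}$ is surjective.
Its kernel $\mathcal B$ is a coherent sheaf on $Z$ that does not depend on $M$,
and (2) holds as soon as $H^1(Z,\mathcal B(M|_Z))=0$.

Let $A_0$ be a very ample divisor on $X$, and put
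$$
\mathcal F:=\mathcal B\oplus\bigoplus_{u=0}^{\dim Z}\mathcal O_Z(-uA_0|_Z).
$$
By (A), there is a positive multiple $A$ of $A_0$ such that $\mathcal F(M|_Z)$ has
no higher cohomology whenever $(M-A)|_Z$ is nef.
This gives (2), and by (B) it also gives (1).
\end{proof}

\begin{lem} \label{lem:criterion}
Let $\mathcal G$ be a coherent sheaf on $Y$ that admits a generically surjective morphism
$S^a(\mathcal G)^{\oplus r}\to(F_Y^e)^*\mathcal G$ with $1\le a<p^e$.
Then $\mathcal G\otimes\omega_Y((n+1)H)$ is generically globally generated.
\end{lem}
\begin{proof}
Choose $t\ge0$ such that $\mathcal G(tH)$ is globally generated, and put
$$
\mathcal G_j:=\big((F_Y^{ej})^*\mathcal G\big)(a^jtH) \qquad (j\ge0).
$$
Pulling back the given morphism by $F_Y^{ej}$ and twisting by $a^{j+1}tH$,
we get a generically surjective morphism
$S^a(\mathcal G_j)^{\oplus r}\to\mathcal G_{j+1}$.
By induction, every $\mathcal G_j$ is generically globally generated.
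So there are generically surjective morphisms
$$
\bigoplus\omega_Y(-a^jtH)\to\big((F_Y^{ej})^*\mathcal G\big)\otimes\omega_Y.
$$
Apply the exact functor $(F_Y^{ej})_*$, then the projection formula and the trace map.
The resulting morphisms
$$
\bigoplus(F_Y^{ej})_*\big(\omega_Y(-a^jtH)\big)
\to\mathcal G\otimes(F_Y^{ej})_*\omega_Y\to\mathcal G\otimes\omega_Y
$$
are generically surjective. It remains to see that
$$
\mathcal E_j:=(F_Y^{ej})_*\big(\omega_Y(-a^jtH)\big)\otimes\mathcal O_Y((n+1)H)
$$
is globally generated for some $j$. For $1\le u\le n$ we have
$$
H^u(Y,\mathcal E_j(-uH))\cong
H^u\Big(Y,\omega_Y\big(((n+1-u)p^{ej}-a^jt)H\big)\Big).
$$
Since $a<p^e$, the coefficient of $H$ tends to infinity with $j$.
These groups therefore vanish for $j\gg0$ by Serre vanishing, and (B) applies.
\end{proof}

\begin{thm} \label{thm:generation}
Let $A$ be as in Lemma~\ref{lem:trace}, and let $M$ be a Cartier divisor on $X$ such that
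\begin{itemize}
\item $(M-A)|_Z$ is nef, and
\item $M-mK$ is ample for some integer $m\ge1$.
\end{itemize}
Then $f_*\mathcal O_X(M)\otimes\omega_Y((n+1)H)$ is generically globally generated.
\end{thm}
\begin{proof}
We construct a morphism \eqref{eq:key} for $\mathcal G:=f_*\mathcal O_X(M)$.
For $e\ge0$, consider the Cartier divisor
$$
M_e:=q^eM-(q^e-1)K=M+(q^e-1)(M-K).
$$

\smallskip\noindent\textit{Step 1. Iterating the trace.}
The divisor $M|_Z$ is ample, and hence so is the restriction to $Z$ of
$M-K=\frac1m(M-mK)+\frac{m-1}{m}M$.
Thus $(M_e-A)|_Z$ is nef for all $e$.
Since $M_{e+1}=qM_e-(q-1)K$, Lemma~\ref{lem:trace}~(2) gives generically surjective morphisms
$f_*\mathcal O_X(M_{e+1})\to(F_Y^d)^*f_*\mathcal O_X(M_e)$.
Composing their Frobenius pullbacks, we obtain for each $e$ a generically surjective morphism
\begin{equation} \label{eq:trace}
f_*\mathcal O_X(M_e)\to(F_Y^{de})^*\mathcal G.
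\end{equation}

\smallskip\noindent\textit{Step 2. Decomposing $M_e$.}
Put $l:=q^s-1$ and $c:=\lceil l/m\rceil-1$.
As $s\to\infty$, the ratio $c/l$ tends to $1/m$.
Since $\frac1mM-K$ is ample, we can fix $s$ such that $0<c<l$ and
the Cartier divisor $L:=cM-lK$ is ample.
For every positive multiple $e$ of $s$, we then have
$$
M_e=aM+bL,\quad\text{where}\quad
b:=\frac{q^e-1}{l},\quad a:=q^e-cb=(l-c)b+1.
$$
Note that $1\le a<q^e=p^{de}$.

\smallskip\noindent\textit{Step 3. Multiplying sections.}
Let $W:=H^0(Z,M|_Z)$.
By Lemma~\ref{lem:trace}~(1), these sections define a morphism $Z\to\mathbb P(W)$ over $\Omega$.
Together with the closed immersion $Z\hookrightarrow X\otimes_k\Omega$,
it embeds $Z$ as a closed subscheme of the projective $\Omega$-scheme
$\mathbb P(W)\times_kX$. Let $\mathcal I$ be its ideal sheaf.
The line bundle
$$
\mathcal O(a)\boxtimes\mathcal O_X(bL)\cong
\big(\mathcal O(1)\boxtimes\mathcal O_X\big)\otimes
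\big(\mathcal O(l-c)\boxtimes\mathcal O_X(L)\big)^{\otimes b}
$$
restricts to $\mathcal O_Z(M_e|_Z)$, and $\mathcal O(l-c)\boxtimes\mathcal O_X(L)$ is ample.
By Serre vanishing,
$H^1\big(\mathcal I\otimes(\mathcal O(a)\boxtimes\mathcal O_X(bL))\big)=0$
when $e$ is a large multiple of $s$.
For such $e$, the restriction map
$$
S^a(W)\otimes_kH^0(X,bL)\to H^0(Z,M_e|_Z)
$$
is surjective. This map is the fiber at $\overline\eta$ of the multiplication morphism
\begin{equation} \label{eq:mult}
S^a(\mathcal G)\otimes_kH^0(X,bL)\to f_*\mathcal O_X(M_e),
\end{equation}
which is therefore generically surjective.
Now apply Lemma~\ref{lem:criterion} to the composite of \eqref{eq:mult} and \eqref{eq:trace}.
\end{proof}

\section{The inequality for the numerical Kodaira dimension} \label{section:main}
It remains to count sections.
\begin{thm} \label{thm:main}
In Setting~\ref{setting}, let $D$ and $E$ be $\mathbb Q$-Cartier divisors on
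$X$ and $Y$, respectively.
If $D-(K_{X/Y}+\Delta)$ and $D|_{X_{\overline\eta}}$ are nef, then
$$
\kappa_\sigma(D+f^*E)\ge
\kappa_\sigma\left(D|_{X_{\overline\eta}}\right)+\kappa_\sigma(E).
$$
\end{thm}
\begin{proof}
We may assume that $\alpha:=\kappa_\sigma(D|_Z)$ and $\beta:=\kappa_\sigma(E)$
are non-negative. Fix $i\ge1$ such that $iD$ and $iE$ are Cartier.
Below, $m$ runs over the positive multiples of $i$.
Let $A$ be as in Lemma~\ref{lem:trace}, and put
$$
r(m):=h^0\big(Z,(mD+A)|_Z\big)=\operatorname{rank}f_*\mathcal O_X(mD+A).
$$
The lemma remains true when $A$ is replaced by a positive multiple.
So by Remark~\ref{rem:kappa} we can choose $A$, and a Cartier divisor $C$ on $Y$, such that
$$
\limsup_{m\to\infty}\frac{r(m)}{m^\alpha}>0
\quad\text{and}\quad
\limsup_{m\to\infty}\frac{h^0(Y,mE+C)}{m^\beta}>0.
$$
Since $D|_Z$ is nef, Lemma~\ref{lem:trace}~(1) shows that
$r(m)=\chi(Z,(mD+A)|_Z)$, which is a polynomial in $m$ by (C).
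Hence there is a $\gamma>0$ such that $r(m)\ge\gamma m^\alpha$ for \emph{all} large $m$.

The divisor $M=mD+A$ satisfies the assumptions of Theorem~\ref{thm:generation},
because $M-mK=m(D-K)+A$ is ample.
Thus $f_*\mathcal O_X(mD+A')$ is generically globally generated, where
$A':=A+f^*(K_Y+(n+1)H)$ does not depend on $m$.
Global sections that form a basis of its generic stalk give an injection
$$
\mathcal O_Y^{\oplus r(m)}\hookrightarrow f_*\mathcal O_X(mD+A').
$$
Twisting by $mE+C$ and taking global sections, we find that
$$
\frac{h^0\big(X,m(D+f^*E)+A'+f^*C\big)}{m^{\alpha+\beta}}
\ge\gamma\cdot\frac{h^0(Y,mE+C)}{m^\beta}
$$
for all large $m$. The right-hand side has positive upper limit,
so $\kappa_\sigma(D+f^*E)\ge\alpha+\beta$ by Remark~\ref{rem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ejiri}]
The divisor $D|_Z\sim_{\mathbb Q}(K_Z+\Delta|_Z)+(D-K)|_Z$ is nef,
so Theorem~\ref{thm:main} applies.
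Both inequalities \eqref{ineq:N} follow, since $\kappa\le\kappa_\sigma$.
\end{proof}

\begin{rem}
The count above works for real exponents $\alpha$ and $\beta$ for which the
two upper limits are positive.
Hence Theorem~\ref{thm:main} also holds for the real-valued invariant
$\kappa_\sigma^{\mathbb R}$ of \cite[Definition~2.1]{Eji22}.
\end{rem}

\end{document}
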